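\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Phase functions of product form]{Quantitative Beurling--Helson
theorems for phase functions of product form: Beyond the affine case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B35; Secondary 42B05, 42A20, 42B20}

\keywords{Wiener algebra, Beurling--Helson theorem, oscillatory
integrals, Besicovitch sets.}


\begin{abstract}
Let $\varphi(x,y)=(a(x),b(y))$, where $a$ and $b$ map tori into
$\mathbb R^m$ and have absolutely convergent Fourier series. Lebedev
bounded the Wiener norm $\|e^{i\lambda\varphi}\|_A$ from below when $b$
is affine in some domain. We prove an inequality that contains his
theorem and holds for every $b$. For $m=1$ and an arbitrary nonconstant
$a$ we find the optimal bounds in two cases. If $b$ is nonconstant and
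$C^2$ on an interval, the norms grow at least like
$\lambda^{1/2}\log\lambda$. If $b$ is nonconstant and analytic on the
circle, their means over $[\lambda,2\lambda]$ grow at least like
$\lambda/\sqrt{\log\lambda}$. The latter order is attained, for all such
$b$ at once, by a function $a$ derived from a Besicovitch set.
\end{abstract}

\maketitle

\section{Introduction}

A continuous function $f$ on
$\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$ belongs to the Wiener
algebra $A(\mathbb T^d)$ if its Fourier coefficients $\widehat f(n)$ are
summable, and then $\|f\|_A=\sum_n|\widehat f(n)|$. By the theorem of
Beurling and Helson~\cite{BH}, the norms $\|e^{i\lambda\varphi}\|_A$ are
unbounded for each nonconstant real $\varphi\in A(\mathbb T^d)$. The
quantitative problem is to find how fast they must grow.

On the circle, the order of growth is $\lambda^{1/2}$ for $C^2$ phases
and $\log\lambda$ for piecewise linear ones \cite[Ch.~VI]{Ka}. Kahane
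conjectured that growth $o(\log\lambda)$ is impossible. After partial
results by Lebedev~\cite{L12}, Konyagin and Shkredov~\cite{KS} and
Sanders~\cite{Sa}, the conjecture was recently proved by
Ohrysko~\cite{Oh}. He showed that the mean of the norms over any interval
of large length $T$ is at least $c\log T$. In several variables,
Hedstrom~\cite{He} and Lebedev~\cite{L11} obtained lower bounds for
$C^2$ phases with non-degenerate Hessian and for $C^1$ phases whose
gradient has range of positive measure, respectively.

A different source of fast growth was found by Lebedev in~\cite{L16}. Let
$a\colon\mathbb T^k\to\mathbb R^m$ and
$b\colon\mathbb T^l\to\mathbb R^m$ be of \emph{class $A$}, meaning that
their coordinates lie in the Wiener algebra, and put
\[
\varphi(x,y)=(a(x),b(y)),\qquad W=a(\mathbb T^k).
\]
Lebedev's theorem states that if $l=m$ and $b$ is a non-degenerate affine
mapping in some domain, then
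\begin{equation}\label{leb}
\|e^{i\lambda\varphi}\|_A\gtrsim N_W(1/\lambda),
\end{equation}
where $N_W(\varepsilon)$ is the least number of balls of radius
$\varepsilon$ that cover $W$. For $m=1$ and nonconstant $a$ this gives
$\|e^{i\lambda\varphi}\|_A\gtrsim\lambda$. No regularity of $a$ is needed,
but the theorem says nothing about $b(y)=\cos y$, for example.

The bound \eqref{leb} is attained for $\varphi=|x||y|$ (Remark~1), so the
question is what happens without the assumption on $b$. We first prove an
inequality for arbitrary $b$, in all dimensions, of which \eqref{leb} is
a special case. We then study $m=1$, always with an arbitrary nonconstant
$a$ of class $A$. If $b$ is nonconstant and $C^2$ on an interval, the
slowest possible growth is exactly $\lambda^{1/2}\log\lambda$. If $b$ is
nonconstant and smooth on the whole circle, Lebedev's exponent $1$ holds
in the mean. Yet \eqref{leb} itself fails for every analytic $b$: the
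slowest possible mean growth is exactly $\lambda/\sqrt{\log\lambda}$.

\section{Statement of the theorems. Corollaries for smooth functions}

Write
\[
M(\lambda)=\|e^{i\lambda\varphi}\|_{A(\mathbb T^{k+l})},\qquad
\overline M(\lambda)=\frac1\lambda\int_\lambda^{2\lambda}M(t)\,dt .
\]
Since $M$ is even, we take $\lambda>0$. The signs $\gtrsim$, $\lesssim$,
$\simeq$ denote inequalities that hold for large $\lambda$, up to
constant factors independent of $\lambda$.

\begin{theorem}\label{t1}
Let $a$ and $b$ be any mappings of class $A$. Let
$\chi\in A(\mathbb T^l)$ take the value $1$, and put
\[
V=b(\{\chi=1\}),\qquad
K_\chi(\lambda)=\sup_{w\in W}\|\chi e^{i\lambda(w,b)}\|_{A(\mathbb T^l)}.
\]
Then, for $\lambda\ge1$,
\[
M(\lambda)\ge c\,\frac{N_W(1/\lambda)\,N_V(1/\lambda)}
{\lambda^m\,\|\chi\|_A\,K_\chi(\lambda)},
\]
where $c>0$ depends only on $m$, $\sup|a|$ and $\sup|b|$.
\end{theorem}

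A set $V$ of positive measure has $N_V(1/\lambda)\gtrsim\lambda^m$. Also
$K_1(\lambda)\le M(\lambda)$, because fixing a variable does not increase
the Wiener norm. This gives the following.

\begin{corollary}\label{c1}
{\rm(i)} If $V$ has positive measure, then
$M(\lambda)\gtrsim N_W(1/\lambda)/K_\chi(\lambda)$.

{\rm(ii)} If $b(\mathbb T^l)$ has positive measure, then
$M(\lambda)\gtrsim N_W(1/\lambda)^{1/2}$.
\end{corollary}

To recover \eqref{leb}, apply (i) to a smooth $\chi$ that is supported
where $b$ is affine and equals $1$ on a ball. Then $K_\chi$ is bounded.
Part (ii) is a variant of the classical lower bound for the Schur
multiplier norm of a Fourier matrix.

In the remaining statements $l=m=1$, so that $\varphi(x,y)=a(x)b(y)$ with
real $a\in A(\mathbb T^k)$ and $b\in A(\mathbb T)$. We take
$|x|,|y|\le\pi$ in explicit formulas.

\begin{theorem}\label{t2}
Let $a$ be nonconstant, and let $b$ be nonconstant and of class $C^2$ on
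some interval. Then
\[
M(\lambda)\gtrsim\lambda^{1/2}\log\lambda .
\]
For $a(x)=e^{|x|}$ and $b(y)=e^{|y|}$ one has
$M(\lambda)\simeq\lambda^{1/2}\log\lambda$.
\end{theorem}

The idea of producing a logarithm from an inequality of Hardy or
Littlewood type in the frequency parameter is due to Ohrysko~\cite{Oh}.

The exponential turns out to be exceptional. Consider the condition
\begin{equation}\label{curv}
b'(y_0)\ne0,\qquad b''(y_0)\neq0,\qquad (b/b')''(y_0)\ne0 .
\end{equation}
A function analytic on an interval satisfies \eqref{curv} at some point
unless it is affine or has the form $ce^{\alpha y}$ or
$c|y-y_1|^\alpha$. Our main result is the next theorem.

\begin{theorem}\label{t3}
Let $a$ be nonconstant, and let $b$ be $C^\infty$ near a point $y_0$ at
which \eqref{curv} holds. Then
$\overline M(\lambda)\gtrsim\lambda^{1-\varepsilon}$ for each
$\varepsilon>0$. If $b$ is analytic near $y_0$, then
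\[
\overline M(\lambda)\gtrsim\lambda/\sqrt{\log\lambda}.
\]
\end{theorem}

\begin{theorem}\label{t4}
There is a nonconstant real Lipschitz function $a$ on $\mathbb T$ such
that $M(\lambda)\lesssim\lambda/\sqrt{\log\lambda}$ for every nonconstant
real-analytic function $b$ on $\mathbb T$.
\end{theorem}

Let $b\in C^\infty(\mathbb T)$ be nonconstant, and let $(y_1,y_2)$ be a
component of $\{b'\ne0\}$. If $b$ is affine on a subinterval, then
\eqref{leb} applies. Otherwise $b''\ne0$ on a dense subset of
$(y_1,y_2)$. If \eqref{curv} failed everywhere, $b/b'$ would be affine,
hence bounded, on $(y_1,y_2)$. Then $b(y_1)=b(y_2)=0$, contrary to strict
monotonicity. We obtain a statement with no local condition.

\begin{corollary}\label{c2}
If $a\in A(\mathbb T^k)$ and $b\in C^\infty(\mathbb T)$ are real and
nonconstant, then $\overline M(\lambda)\gtrsim\lambda^{1-\varepsilon}$ for
each $\varepsilon>0$. If $b$ is moreover analytic, then
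$\overline M(\lambda)\gtrsim\lambda/\sqrt{\log\lambda}$, and for every such
$b$ this order is attained by some $a$.
\end{corollary}

The four theorems are proved in Sections 3--6. The questions that we do
not settle are listed in the Remarks at the end.

\section{Proof of Theorem \ref{t1}}

Choose maximal $1/\lambda$-separated sets $\{w_1,\dots,w_p\}\subseteq W$
and $\{t_1,\dots,t_q\}\subseteq V$. Then $p\ge N_W(1/\lambda)$ and
$q\ge N_V(1/\lambda)$. Write $t_r=b(y_r)$ with $\chi(y_r)=1$. For
$n\in\mathbb Z^l$ let $T_n(w)$ be the $n$th Fourier coefficient of
$\chi e^{i\lambda(w,b)}$, and let
\[
R_n(w)=\frac1q\sum_{r=1}^q e^{i(n,y_r)}e^{-i\lambda(w,t_r)} .
\]
Fourier inversion at the points $y_r$ gives $\sum_nT_n(w)R_n(w)=1$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
1\le K_\chi(\lambda)\sum_n|T_n(w)|\,|R_n(w)|^2,\qquad w\in W .
\end{equation}

Fix a Schwartz function $g$ on $\mathbb R^m$ with spectrum in the open
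ball of radius $1/2$, such that $|g(w)|\ge1$ for $|w|\le\sup|a|$. The
function $gR_n$ is a sum of $q$ terms with disjoint spectra, so
$\|gR_n\|_2^2=\|g\|_2^2/q$. Its spectrum lies in a ball of radius
$C\lambda$. The Plancherel--P\'olya inequality for the
$1/\lambda$-separated points $w_j$ therefore gives
\[
\sum_j|R_n(w_j)|^2\le C\lambda^m\|gR_n\|_2^2\le C\lambda^m/q .
\]
Next, the Fourier coefficients of $T_n\circ a$ are the numbers
$\widehat{\chi e^{i\lambda\varphi}}(\xi,n)$, $\xi\in\mathbb Z^k$. Hence
\[
\sum_n\sup_W|T_n|\le\sum_n\|T_n\circ a\|_A\le\|\chi\|_AM(\lambda).
\]
Summing \eqref{cs} over $w_1,\dots,w_p$, we get
$pq\le C\lambda^mK_\chi(\lambda)\|\chi\|_AM(\lambda)$, as required.
\qed

\section{Proof of Theorem \ref{t2}}

On the line we write $\widetilde f(\tau)=\int f(t)e^{-i\tau t}dt$. Put
$\psi(t)=\exp(-1/(1-t^2))$ for $|t|<1$ and $\psi(t)=0$ otherwise. It is
well known that $|\psi^{(j)}|\le C^{j+1}(j!)^2$. Suppose that $f$ is
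supported in an interval of bounded length and that
$|f^{(j)}|\le C^{j+1}r^{-j}(j!)^2$ for all $j$. Integrating by parts $j$
times and optimizing in $j$, we get
\begin{equation}\label{gev}
|\widetilde f(\tau)|\le C\exp\big(-c\sqrt{r|\tau|}\,\big).
\end{equation}
We also use van der Corput's lemma \cite[Ch.~VIII]{St}. If $\Psi'$ is
monotone and $|\Psi'|\ge\rho$ on an interval, then
$|\int fe^{i\Psi}|\le C\rho^{-1}(\|f\|_\infty+\|f'\|_1)$ over that
interval. If instead $|\Psi''|\ge\rho$, the same holds with $\rho^{-1/2}$
in place of $\rho^{-1}$.

The first lemma will let us discard terms that are small only in the
uniform norm.

\begin{lemma}\label{l1}
Let $x_1,\dots,x_n\in\mathbb T^k$. There is a bounded linear map
$\Pi\colon A(\mathbb T^k)\to C(\mathbb T^n)$ such that the seminorm
$\|f\|_*=\|\Pi f\|_{L^1(\mathbb T^n)}$, taken with normalized measure,
satisfies
\[
\tfrac12\max_j|f(x_j)|\le\|f\|_*\le\min\big(\|f\|_A,\,2^n\|f\|_\infty\big).
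\]
\end{lemma}

\begin{proof}
Put
\begin{align*}
\Pi f(\omega)&=\sum_\xi\widehat f(\xi)
\prod_{j=1}^n\big(1+\cos(\omega_j-(\xi,x_j))\big)\\
&=\sum_{\epsilon\in\{-1,0,1\}^n}2^{-\sum|\epsilon_j|}
e^{-i(\epsilon,\omega)}f\Big(\sum_j\epsilon_jx_j\Big).
\end{align*}
The products are nonnegative and have mean $1$, so $\|f\|_*\le\|f\|_A$.
The other two bounds follow from the second expression.
\end{proof}

If $b$ is affine and nonconstant on an interval, Corollary~\ref{c1} gives
$M(\lambda)\gtrsim\lambda$. So assume that $b$ is $C^2$, with
$b'b''\ne0$, on a closed interval $J$. Let $\beta$ be the inverse of $b$
on $V=b(J)$; then $\beta''\neq0$. Let $\chi$ be a translated and dilated
copy of $\psi$ supported in $V$. Changing the sign of $a$ if necessary,
assume that $s_0=\max a>0$. For large $\lambda$ put
\[
L=\lambda^{1/4},\qquad n=\lfloor\lambda^{1/10}\rfloor,\qquad R=nL,\qquad
\mu=\lambda s_0+L .
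\]
Fix a Schwartz function $w$ with $\widetilde w=1$ on $[-1,1]$, and let
$w_R(t)=Rw(Rt)$.

\begin{lemma}\label{l2}
Let $f_\eta(t)=\chi(t)e^{i(\eta\beta(t)+\mu t)}$. Then
$\|w_R*f_\eta\|_{L^1(\mathbb R)}\le C\lambda^{-1/2}$ uniformly in
$\eta\in\mathbb R$.
\end{lemma}

\begin{proof}
The function $\eta\beta'+\mu$ is monotone on $V$. Let $t_*\in V$ minimize
its modulus. Then
\[
|\eta\beta'(t)+\mu|\ge c\lambda|t-t_*|,\qquad t\in V .
\]
This is clear if $|\eta|\max|\beta'|\le\mu/2$. Otherwise it follows from
$|\eta\beta''|\ge c\lambda$.

The part of $f_\eta$ on $|t-t_*|\le\lambda^{-1/2}$ has $L^1$ norm
$O(\lambda^{-1/2})$. Let $t_+=t_*+\lambda^{-1/2}$ and
$\Gamma(t)=\int_t^\infty f_\eta$. For $t\ge t_+$, van der Corput's lemma
gives $|\Gamma(t)|\le C/(\lambda(t-t_*))$, and $\Gamma$ vanishes to the
right of $V$. Integrating by parts, we find
\[
\|w_R*(f_\eta1_{t>t_+})\|_1\le|\Gamma(t_+)|\,\|w\|_1
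+\|w_R'\|_1\int_{t_+}^\infty|\Gamma|
\le C\Big(\lambda^{-1/2}+\frac{R\log\lambda}\lambda\Big).
\]
This suffices, since $R\le\lambda^{0.35}$. The part on the left is treated
in the same way.
\end{proof}

Put $u(x)=\mu-\lambda a(x)\ge L$, and let $h(x,\cdot)$ be the convolution
of $w_R$ with $t\mapsto\chi(t)e^{iu(x)t}$. For $t\in V$ we have
$e^{iu(x)t}=e^{i\mu t}e^{-i\lambda\varphi(x,\beta(t))}$. Expanding
$e^{-i\lambda\varphi}$ in its Fourier series and using Lemma~\ref{l2}, we
obtain
\begin{equation}\label{hM}
\int_{\mathbb R}\|h(\cdot,t)\|_A\,dt\le C\lambda^{-1/2}M(\lambda).
\end{equation}
The Fourier transform of $h$ in $t$ is
$\widetilde h(x,\tau)=\widetilde w(\tau/R)\,\widetilde\chi(\tau-u(x))$.

Hardy's inequality states that
$\sum_{j\ge1}|\widehat P(j)|/j\le\pi\|P\|_{L^1(\mathbb T)}$ if
$\widehat P(j)=0$ for $j\le0$. Apply it to the periodization of a function
$H\in L^1(\mathbb R)$, after subtracting the terms with $j\le0$. This
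gives
\[
\sum_{j\ge1}\frac{|\widetilde H(jL)|}j\le
\pi\Big(\|H\|_1+\sum_{j\le0}|\widetilde H(jL)|\Big).
\]
The range of $u$ is an interval that starts at $L$ and has length
$c\lambda$. So there are points $x_1,\dots,x_n$ with $u(x_j)=jL$. Take
$\Pi$ from Lemma~\ref{l1}, put $H(t)=\Pi(h(\cdot,t))(\omega)$, and
integrate over $\omega$:
\[
\sum_{j=1}^n\frac{\|\widetilde h(\cdot,jL)\|_*}j\le
\pi\int\|h(\cdot,t)\|_A\,dt
+\pi\,2^n\sum_{j\le0}\|\widetilde h(\cdot,jL)\|_\infty .
\]
Since $\widetilde h(x_j,jL)=\widetilde\chi(0)>0$, the left side is at least
$c\log n$. By \eqref{gev} the last term is at most
$C2^n\sum_{j\ge1}e^{-c\sqrt{jL}}$, which tends to $0$. Now \eqref{hM}
gives $M(\lambda)\gtrsim\lambda^{1/2}\log\lambda$.

For the example, let $G(t)=\exp(i\lambda e^t)$ and $F(x,y)=G(|x|+|y|)$.
Put $g_s(t)=G'(s+|t|)$. As distributions on $\mathbb T^2$,
\[
\tfrac12(\partial_x^2-\partial_y^2)F=
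\delta_0(x)g_0(y)-\delta_\pi(x)g_\pi(y)
-g_0(x)\delta_0(y)+g_\pi(x)\delta_\pi(y).
\]
Hence $|p^2-q^2|\,|\widehat F(p,q)|\le d(p)+d(q)$, where
$d=|\widehat{g_0}|+|\widehat{g_\pi}|$. By van der Corput's lemma,
$d(p)=O(\lambda^{1/2})$ for all $p$. Moreover $d(p)=O(1)$ for
$|p|\le\lambda/2$, and $d(p)=O(\lambda/|p|)$ for
$|p|\ge2e^{2\pi}\lambda$. Therefore
\[
\sum_{|p|\ne|q|}|\widehat F(p,q)|\lesssim
\sum_pd(p)\frac{\log(2+|p|)}{1+|p|}\lesssim\lambda^{1/2}\log\lambda .
\]
Finally, $\sum_{p,q}(1+p^2/\lambda^2)|\widehat F(p,q)|^2\lesssim1$. By the
Cauchy--Schwarz inequality, the terms with $|p|=|q|$ contribute
$O(\lambda^{1/2})$. \qed

\section{Proof of Theorem \ref{t3}}

We pair the Fourier transform of $e^{i\lambda\varphi}$ with an entry of a
unitary matrix. This matrix is an $SU(2)$ nonlinear Fourier transform, a
continuous form of the Rudin--Shapiro construction. Fournier~\cite{F74}
used the discrete form to prove Paley's theorem. Its higher terms involve
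alternating sums of points on a convex curve, and such sums move away from
the curve. Related geometry underlies Yudin's two-dimensional Paley
inequality; see~\cite{F14}. Here we need to measure how far they move.

We begin with some reductions. Restricting $x$ to a circle parallel to a
coordinate axis on which $a$ is nonconstant, we may assume that $k=1$.
Choose a boundary point $x_*$ of a nonzero level set of $a$. Dividing $a$
by $a(x_*)$ only rescales $\lambda$. So we may assume that $a(x_*)=1$ and
that $a$ is nonconstant in every neighbourhood of $x_*$.

Put $\Lambda=3\lambda/2$. In the analytic case let $B=b$, and let $r$ be a
small constant. In the smooth case fix $N\ge4$, let $B$ be the Taylor
polynomial of $b$ of degree $N$ at $y_0$, and let $r=\Lambda^{-1/N}$. In
both cases $B$ is a fixed analytic function satisfying \eqref{curv}. It
suffices to prove that
\begin{equation}\label{goal}
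\overline M(\lambda)\gtrsim r^{5/2}\Lambda/\sqrt{\log\Lambda}.
\end{equation}

Let $\chi_0(y)=\psi((y-y_0)/r)$. For $z=(\ell,\theta)\in\mathbb R^2$ put
\[
T_z(s)=\int\chi_0(y)\,e^{i\Lambda(\ell sB(y)-\theta y)}\,dy .
\]
There is a function $b_1$ on $\mathbb T$ that equals $B$ on the support of
$\chi_0$ and satisfies $\|b_1-b\|_A\le C/\Lambda$. Indeed, in the smooth
case $B-b$, cut off smoothly at scale $r$, has $C^1$ norm $O(r^N)$. Thus
for $|\ell-1|\le1/3$ the Fourier coefficients $c(\xi,\eta)$ of
$e^{i\Lambda\ell a(x)b_1(y)}$ satisfy $\sum|c|\le CM(\Lambda\ell)$. We
have
\[
T_z(a(x))=\sum_{\xi,\eta}c(\xi,\eta)e^{i\xi x}\,
\widetilde{\chi_0}(\Lambda\theta-\eta),
\]
and $\|\widetilde{\chi_0}\|_1$ does not depend on $r$. Hence
\begin{equation}\label{TM}
\int_{|\ell-1|\le1/3}\|T_z\circ a\|_{A(\mathbb T)}\,dz\le
C\Lambda^{-1}\overline M(\lambda).
\end{equation}

For $z$ near $z_*=(1,B'(y_0))$ and $s$ near $1$, let $Y=Y(z,s)$ be the
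solution of $\ell sB'(Y)=\theta$ near $y_0$. Put
\[
\Phi(z,s)=\ell sB(Y)-\theta Y .
\]
These functions are analytic. With $h=B/B'$ we have
\[
\nabla_z\Phi=(sB(Y),-Y)=(\theta h(Y)/\ell,\,-Y),\qquad
\partial_sY=-\frac{B'(Y)}{sB''(Y)} .
\]
Consequently
\[
\det(\partial_s\nabla_z\Phi,\ \partial_s^2\nabla_z\Phi)
=(\partial_sY)^3\,\theta h''(Y)/\ell .
\]
By \eqref{curv}, the values $e_1$ and $e_2$ of $\partial_s\nabla_z\Phi$ and
$\partial_s^2\nabla_z\Phi$ at $(z_*,1)$ are linearly independent. This is
the Carleson--Sj\"olin condition~\cite{CS}.

Fix a sufficiently small square $Z$ centred at $z_*$. Let $\chi(z)$ be a
product of two translated and dilated copies of $\psi$, with support $Z$.
Then fix an interval $I$ centred at $1$ that is sufficiently short
compared with $Z$. Let $S_n$ be the set of sequences
$\mathbf s=(s_1<\dots<s_{2n+1})$ in $I$. For a function $f$ we abbreviate
\[
f[\mathbf s]=f(s_1)-f(s_2)+\dots+f(s_{2n+1}).
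\]
For $\mathbf s\in S_n$ put
\[
U_j=\sum_{i\le j}(s_{2i}-s_{2i-1}),\qquad v_j=s_{2j+1}-s_{2j},\qquad
D(\mathbf s)=\sum_{j=1}^nU_jv_j .
\]
Induction on $n$ gives the identity
\begin{equation}\label{area}
\frac12\sum_{j=1}^{2n+1}(-1)^{j-1}(s_j-s_0)^2=
D(\mathbf s)+\frac12\Big(\sum_{j=1}^{2n+1}(-1)^{j-1}s_j-s_0\Big)^2
\end{equation}
for every $s_0$. Finally, for $s_0\in I$ define
\[
\mathcal K(\mathbf s,s_0)=\int\chi(z)\,T_z(s_0)\,
e^{-i\Lambda\Phi(z,\cdot)[\mathbf s]}\,dz .
\]
The proof rests on the following estimates, and in particular on their
uniformity in $n$.

\begin{lemma}\label{l3}
For large $\Lambda$, all $n\ge0$, $\mathbf s\in S_n$ and $s_0,s\in I$,
\begin{gather}
|\mathcal K(\mathbf s,s_0)|\le
C\Lambda^{-1/2}\exp\big(-c\sqrt{r\Lambda D(\mathbf s)}\,\big),
\label{K1}\\
\operatorname{Re}\big(e^{\mp i\pi/4}\mathcal K(s,s)\big)\ge
cr\Lambda^{-1/2}.\label{K2}
\end{gather}
Here $\pm$ is the sign of $B''(y_0)$, and $C,c>0$ do not depend on
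$\Lambda$, $n$ or the points.
\end{lemma}

\begin{proof}
Call a function \emph{regular} if
$|\partial^\alpha f|\le C^{|\alpha|+1}r^{-|\alpha|}(|\alpha|!)^2$ for all
$\alpha$, uniformly in all parameters. Regularity is preserved by
products. It is also preserved by substituting real-analytic maps that
extend boundedly to a fixed complex neighbourhood. For $r=1$ this is the
standard property of Gevrey classes \cite[Prop.~8.4.1]{Ho}. The general
case follows on dilating the variables by $r$.

By Taylor's formula, $\ell sB(y)-\theta y=\Phi(z,s)\pm v^2$, where
\[
v=(y-Y)\,\Big|\ell s\int_0^1(1-t)B''(Y+t(y-Y))\,dt\Big|^{1/2}.
\]
This is an analytic change of variable in a fixed neighbourhood of $y_0$.
Hence
\[
T_z(s)=e^{i\Lambda\Phi(z,s)}\mathcal A(z,s),\qquad
\mathcal A(z,s)=\int e^{\pm i\Lambda v^2}f(v,z,s)\,dv,
\]
where $f=\chi_0(y)\,\partial y/\partial v$. The function $f$ is regular in
$(v,z)$. For each $z$ it is supported in a $v$-interval of length $O(r)$.
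Van der Corput's lemma gives
\[
|\partial_z^\alpha\mathcal A|\le
C\Lambda^{-1/2}\|\partial_v\partial_z^\alpha f\|_{L^1(dv)},
\]
so $\Lambda^{1/2}\mathcal A$ is regular in $z$.

By stationary phase,
\[
\mathcal A(z,s)=\sqrt{\pi/\Lambda}\;e^{\pm i\pi/4}
\big(f(0,z,s)+O(r^{-2}\Lambda^{-1})\big),
\]
and $f(0,z,s)\ge c\chi_0(Y(z,s))$. Since $I$ is short, the line
$\theta=\ell sB'(y_0)$, on which $Y=y_0$, passes close to the centre of $Z$
for each $s\in I$. Therefore $\int\chi(z)\chi_0(Y(z,s))\,dz\ge cr$. As
$r^{-2}\Lambda^{-1}=o(r)$, this proves \eqref{K2}.

For \eqref{K1}, write
$\mathcal K=\int\chi(z)\mathcal A(z,s_0)e^{i\Lambda\Psi(z)}dz$, where
\begin{gather*}
\Psi(z)=\Phi(z,s_0)-\Phi(z,\cdot)[\mathbf s]
=\int_I\sigma(s)\,\partial_s\Phi(z,s)\,ds,\\
\sigma(s)=\sum_{j=1}^{2n+1}(-1)^{j-1}1_{s>s_j}-1_{s>s_0}.
\end{gather*}
The alternating sum in $\sigma$ takes only the values $0$ and $1$, so
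$\sigma(s)(s-s_0)\le0$ everywhere. Put
\[
p=\int\sigma,\qquad D_0=\int|\sigma(s)(s-s_0)|\,ds,\qquad P=|p|+D_0 .
\]
Then $D_0$ equals the left side of \eqref{area}, and hence
$P\ge D(\mathbf s)$. We may assume that $P>0$. Let $\Theta(z,s)$ be the
mean of $\partial_s^2\Phi(z,\cdot)$ between $s_0$ and $s$. Then
\[
\Psi(z)=p\,\partial_s\Phi(z,s_0)+\int\sigma(s)(s-s_0)\Theta(z,s)\,ds .
\]
This formula has two consequences. First, $\Psi/P$ extends holomorphically
to a fixed complex neighbourhood of $Z$, with a uniform bound. Second,
\[
|\nabla\Psi(z)-(pe_1-D_0e_2)|\le\omega P,\qquad z\in Z,
\]
where $\omega$ is as small as we please if $Z$ and $I$ are small. Since
$|pe_1-D_0e_2|\ge cP$, one of the two partial derivatives of $\Psi/P$ is
at least $c$ in modulus throughout $Z$. Take $\Psi/P$ as a new coordinate
in place of the corresponding one. The inverse map and its Jacobian are
uniformly analytic, so the new amplitude is again $\Lambda^{-1/2}$ times a
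regular function. Now \eqref{gev} with $|\tau|=\Lambda P$ gives
\eqref{K1}.
\end{proof}

\begin{lemma}\label{l4}
Let $c>0$, $0<\varepsilon\le\min(1,c/4)$ and
$g^2=\varepsilon^2r\Lambda/(2\log\Lambda)$. Then
\[
\sum_{n\ge1}g^{2n}\int_{S_n}
\exp\big(-c\sqrt{r\Lambda D(\mathbf s)}\,\big)\,d\mathbf s\le
C\varepsilon,
\]
where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
The change of variables from $\mathbf s$ to $(s_1,U_j,v_j)$ has Jacobian
$\pm1$. Also $|I|\le1$, $0<U_1<\dots<U_n\le1$ and $0<v_j\le1$. So for
$0<\mu\le\Lambda$,
\[
\int_{S_n}e^{-\mu D}\,d\mathbf s\le
\frac1{n!}\Big(\int_0^1\!\!\int_0^1e^{-\mu Uv}\,dv\,dU\Big)^n
\le\frac1{n!}\Big(\frac{2\log\Lambda}\mu\Big)^n .
\]
For an integer $j\ge1$, take $\mu=\varepsilon r\Lambda/j$. This yields
\[
\sum_{n\ge1}g^{2n}\,\big|\{\mathbf s\in S_n:r\Lambda D<j^2\}\big|
\le e^{\varepsilon j}(e^{\varepsilon j}-1)\le
\varepsilon je^{2\varepsilon j}.
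\]
Multiply by $e^{-c(j-1)}$ and sum over $j$.
\end{proof}

We can now prove \eqref{goal}. Choose a smooth function $\Delta$ on
$\mathbb T$ such that $0\le\Delta\le1$, $a(x)\in I$ on the support of
$\Delta$, and $\Delta=1$ on a closed interval $X$ centred at $x_*$. The
set $I'=a(X)$ is an interval of positive length. For $s\in I'$ let $x(s)$
be the first point of $X$ at which $a=s$. This is a Borel function. Let
$S_n'$ consist of the sequences of $S_n$ that lie in $I'$.

Let $g$ be as in Lemma~\ref{l4}, with $c$ from \eqref{K1} and
$\varepsilon=\varepsilon_0r$. The constant $\varepsilon_0$ will be chosen
below. For $\xi\in\mathbb Z$ and $z\in Z$ consider the system
\[
\frac{d\mathcal U}{ds}=
\begin{pmatrix}0&q(s)\\-\overline{q(s)}&0\end{pmatrix}\mathcal U,
\qquad q(s)=g\,e^{i\xi x(s)-i\Lambda\Phi(z,s)},\quad s\in I',
\]
where $\mathcal U$ is the identity matrix at the left end of $I'$. The
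solution is unitary. So its upper right entry $\phi_\xi(z)$ at the right
end of $I'$ satisfies $|\phi_\xi(z)|\le1$. Picard iteration gives
\[
\phi_\xi(z)=\sum_{n\ge0}(-1)^ng^{2n+1}\int_{S_n'}
e^{i\xi x[\mathbf s]}\,e^{-i\Lambda\Phi(z,\cdot)[\mathbf s]}\,d\mathbf s .
\]
The series converges uniformly in $\xi$ and $z$, since
$|S_n'|\le1/(2n+1)!$.

Put $f_z=\Delta\cdot(T_z\circ a)$ and
\[
\mathcal I=\int\chi(z)\sum_\xi\widehat{f_z}(\xi)\,\phi_\xi(z)\,dz .
\]
By \eqref{TM}, $|\mathcal I|\le C\Lambda^{-1}\overline M(\lambda)$. On the
other hand, we can insert the series for $\phi_\xi$ and sum over $\xi$
first. Fourier inversion gives
\[
\mathcal I=\sum_{n\ge0}(-1)^ng^{2n+1}\int_{S_n'}\Delta(x[\mathbf s])\,
\mathcal K\big(\mathbf s,a(x[\mathbf s])\big)\,d\mathbf s .
\]
The term with $n=0$ is $g\int_{I'}\mathcal K(s,s)\,ds$, to which
\eqref{K2} applies. In the other terms we know only that
$a(x[\mathbf s])\in I$ whenever $\Delta(x[\mathbf s])\ne0$. This is
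enough, because \eqref{K1} is uniform in $s_0$. By Lemma~\ref{l4},
\[
|\mathcal I|\ge g\Lambda^{-1/2}\big(cr|I'|-C\varepsilon_0r\big)\ge
c'gr\Lambda^{-1/2}
\]
if $\varepsilon_0$ is a small enough constant. Thus
$\overline M(\lambda)\gtrsim gr\Lambda^{1/2}$, which is \eqref{goal}.
\qed

\section{Proof of Theorem \ref{t4}}

We show that a small range of $\nabla\varphi$ forces a small norm, and
then we make this range resemble a Besicovitch set. Below, $(E)_\delta$ is
the $\delta$-neighbourhood of a set $E$.

\begin{lemma}\label{l5}
Let $\varphi$ be a real Lipschitz function on $\mathbb T^2$ with
$\|\nabla\varphi(\cdot+h)-\nabla\varphi\|_{L^2}\le C|h|^{1/4}$. Let
$\delta=\lambda^{-1/40}$. For every finite covering of $\mathbb T^2$ by
measurable sets $E$,
\[
\|e^{i\lambda\varphi}\|_A\lesssim\lambda\Big(\delta^{1/4}+
\sum_E|E|^{1/2}\,\big|(\nabla\varphi(E))_\delta\big|^{1/2}\Big),
\]
with a constant independent of the covering.
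\end{lemma}

\begin{proof}
Let $F=e^{i\lambda\varphi}$, and let $\mu$ be the image of normalized
Lebesgue measure under $\nabla\varphi$. Parseval's identity and the
hypothesis give
\begin{align*}
\sum_n|\widehat F(n)|^2e^{i(n,h)/\lambda}
&=\frac1{4\pi^2}\int e^{i\lambda(\varphi(t+h/\lambda)-\varphi(t))}dt\\
&=\int e^{i(v,h)}d\mu(v)+O(|h|^{5/4}\lambda^{-1/4}).
\end{align*}
Divide the plane into squares $Q$ of side $\delta$. Integrate the last
relation against the Fourier transform of a smooth bump lying between
$1_Q$ and $1_{3Q}$. We get
\[
\sum_{n\in\lambda Q}|\widehat F(n)|^2\le
\mu(3Q)+C\delta^{-5/4}\lambda^{-1/4}\le\mu(3Q)+C\delta^8 .
\]
The disc $|v|\le1/\delta$ meets $O(\delta^{-4})$ squares. By the
Cauchy--Schwarz inequality on each of them,
\[
\sum_{|n|\le\lambda/\delta}|\widehat F(n)|\lesssim
\lambda\delta\sum_Q\mu(3Q)^{1/2}+\lambda\delta .
\]
Bound $\mu$ by the sum of the contributions of the sets $E$. For a given
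$E$, only $O(\delta^{-2}|(\nabla\varphi(E))_\delta|)$ squares matter. A
second use of the Cauchy--Schwarz inequality gives the sum in the
statement.

Finally,
$\|\nabla F(\cdot+h)-\nabla F\|_2\lesssim\lambda(\lambda|h|)^{1/4}$. As in
Bernstein's theorem, it follows that
$\sum_{R\le|n|<2R}|\widehat F(n)|\lesssim\lambda(\lambda/R)^{1/4}$. So the
frequencies $|n|>\lambda/\delta$ contribute $O(\lambda\delta^{1/4})$.
\end{proof}

The following construction adapts the digit constructions of Besicovitch
sets due to Sawyer~\cite{Saw} and Keich~\cite{Ke}; see also
Bishop~\cite{Bi}. Our slopes have to sweep the whole real line. For
$t\ge1$ put
\[
\tau(t)=\tan\big(\arctan(t^{1/4})\cos(\pi\log_2t)\big),\qquad
\kappa(t)=\sinh\tau(t).
\]
Then
\begin{equation}\label{tau}
|\tau(t)|\le t^{1/4},\qquad
|\tau'(t)|\le C\,\frac{1+\tau(t)^2}{t}\le Ct^{-1/2}.
\end{equation}
At even and odd powers of $2$ we have $\tau(t)=t^{1/4}$ and
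$\tau(t)=-t^{1/4}$, respectively. So on $[4n,16n]$ the function $\tau$
takes every value of modulus at most $(4n)^{1/4}$.

For $S=\sum_{i\ge1}\epsilon_i2^{-i}\in[0,1)$, written in binary, set
\[
P(S)=\sum_{i\ge1}\kappa(i)\,\epsilon_i\,2^{-i}.
\]
The function $P$ is bounded. Its oscillation on a dyadic interval of
length $2^{-j}$ is at most $C2^{-j}\exp(j^{1/4})$. Let
\[
x(S)=c_0^{-1}\int_0^Se^{t-P(t)}dt,
\]
with $c_0$ chosen so that $x(1)=\pi$. The map $S\mapsto x(S)$ is
bi-Lipschitz. Define $a(\pm x(S))=e^S$. Then $a$ is a Lipschitz function
on $\mathbb T$, so $a\in A(\mathbb T)$. Almost everywhere
\begin{equation}\label{grad}
\nabla\varphi(\pm x(S),y)=\big(\pm c_0e^{P(S)}b(y),\ e^Sb'(y)\big),
\end{equation}
and we use this representative of the gradient.

If $|h|\simeq4^{-j}$, then $x$ and $x+h$ come from the same dyadic interval
of length $2^{-j}$, except for $x$ in a set of measure $O(2^{-j})$. Hence
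$\|a'(\cdot+h)-a'\|_2\le C2^{-j/2}$, and Lemma~\ref{l5} applies.

Let $n=\lfloor\frac1{17}\log_2(1/\delta)\rfloor$, so that
$n\simeq\log\lambda$. It remains to find a covering for which the sum in
Lemma~\ref{l5} is $O(n^{-1/2})$. Since $b$ is analytic and nonconstant,
$\log|bb''|\in L^4(\mathbb T)$. Divide the $y$-circle into $4^n$ equal
arcs $J$, and let $d_J=\max_J|bb''|$. By Chebyshev's inequality, the arcs
with $d_J<\exp(-n^{1/4})$ have total length $O(1/n)$. We take the product
of $\mathbb T$ with their union as one set $E$. It contributes
$O(n^{-1/2})$.

Let $J$ be one of the other arcs. Let $b_0,b_1,b_2$ be the values of
$b,b',b''$ at a point of $J$ where $|bb''|=d_J$. Put
\[
\kappa_J=\frac{b_1^2}{b_0b_2}=\sinh\tau_J .
\]
For large $n$ we have $|\tau_J|\le C+\log^+(1/d_J)\le(4n)^{1/4}$. So
$\tau_J=\tau(t_J)$ for some $t_J\in[4n,16n]$. Let $j=\lfloor t_J\rfloor$.
For $t\ge t_J$, \eqref{tau} gives
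\begin{align*}
|\kappa'(t)|&\le\frac Cn(1+|\kappa_J|)(1+\tau_J^2)\,
e^{3|\tau(t)-\tau_J|}\\
&\le\frac Cn(1+|\kappa_J|)(1+\tau_J^2)\,e^{(t-t_J)/2}.
\end{align*}
Suppose that $S$ lies in a dyadic interval $[S_0,S_0+2^{-j})$. Write
$\Delta S=S-S_0$ and $\Delta P=P(S)-P(S_0)$. Since $e^{1/2}<2$ and
$d_J(1+|\kappa_J|)\le C$, we obtain
\begin{equation}\label{flat}
|b_0b_2\Delta P-b_1^2\Delta S|\le
d_J\sum_{i>j}2^{-i}|\kappa(i)-\kappa_J|\le
C2^{-j}\,\frac{1+\tau_J^2}{n}.
\end{equation}

Divide $J$ into arcs $J'$ of length $2\pi2^{n-j}$. Cover
$\mathbb T\times J$ by rectangles $E$, each determined by a sign $\pm$, a
dyadic interval $[S_0,S_0+2^{-j})$ and an arc $J'$. Then
$|E|\simeq2^{n-2j}$. Fix $y'\in J'$ and write $\Delta y=y-y'$. On $E$ the
three increments are $O(2^{n-j})$, and $j\ge4n$. Apply Taylor's formula to
\eqref{grad}. After a translation and a diagonal linear map that is
bounded together with its inverse, the gradient on $E$ becomes
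\[
(b_0\Delta P+b_1\Delta y,\ b_1\Delta S+b_2\Delta y)+O(2^{-j-n}).
\]
Put $\rho=(b_1^2+b_2^2)^{1/2}$. Then $c\exp(-n^{1/4})\le\rho\le C$, while
$|\Delta P|\le C2^{-j}\exp(2n^{1/4})$. So the displayed vector has length
$O(\rho2^{n-j})$. In its component orthogonal to $(b_1,b_2)$ the terms
with $\Delta y$ cancel. By \eqref{flat}, this component is
$O(\rho^{-1}2^{-j}(1+\tau_J^2)/n)$. Both bounds exceed $c\delta$, because
$\delta\le2^{-j-n}$. Therefore
\[
|(\nabla\varphi(E))_\delta|\le C|E|\,(1+\tau_J^2)/n .
\]
The total contribution of all these rectangles is at most
\[
Cn^{-1/2}\sum_J|J|(1+|\tau_J|)\le
Cn^{-1/2}\int_{\mathbb T}\big(1+\big|\log|bb''|\big|\big)\le Cn^{-1/2}.
\]
This proves Theorem~\ref{t4}. \qed

\medskip

\textsc{Remarks.} 1. Lemma~\ref{l5} gives $M(\lambda)\lesssim\lambda$ for
$\varphi=|x||y|$, so \eqref{leb} is attained. More generally, let
$0\le p\le m$ and
\[
\varphi=\sum_{j\le p}e^{|x_j|+|y_j|}+\sum_{p<j\le m}|x_j||y_j| .
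\]
The norm of a tensor product is the product of the norms, so
$M(\lambda)\lesssim\lambda^{m-p/2}(\log\lambda)^p$. A smooth $\chi$
supported in $(0,\pi)^m$ has $K_\chi(\lambda)\lesssim\lambda^{p/2}$. Thus
both parts of Corollary~\ref{c1} are sharp up to logarithms in every
dimension.

The exceptions to \eqref{curv} are genuine. The exponential appears in
Theorem~\ref{t2}. For $\varphi=(1+|x|)^{1-\alpha}(1+|y|)^\alpha$ with
$\alpha\ne0,1$, the range of the gradient consists of four arcs, and
Lemma~\ref{l5} gives $M(\lambda)\lesssim\lambda^{1-1/160}$.

2. Theorem~\ref{t3} concerns means, and we do not know whether it holds
for each large $\lambda$. For nonconstant $a$ and nonconstant
$b\in C^3(\mathbb T)$, Theorem~\ref{t1} does give
$M(\lambda)\gtrsim\lambda^{2/3}$. To see this, let $\chi$ be a smooth
cutoff at scale $\lambda^{-1/3}$ around a maximum point of $b'$. Since
$b''$ vanishes there, $\|\chi\|_A$ and $K_\chi(\lambda)$ are bounded, while
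$N_V(1/\lambda)\gtrsim\lambda^{2/3}$.

3. Two further questions remain open. Can $\lambda^{1-\varepsilon}$ in
Corollary~\ref{c2} be replaced by $\lambda/\sqrt{\log\lambda}$ for all
nonconstant $b\in C^\infty(\mathbb T)$? Does Theorem~\ref{t2} hold for all
nonconstant $b\in A(\mathbb T)$? For such $b$ we have proved only
$M(\lambda)\gtrsim\lambda^{1/2}$, which is within a factor $\log\lambda$ of
the best possible bound.

\end{document}
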